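\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheoremstyle{mytheorems}{9pt}{6pt}{\itshape}{0pt}{\scshape}{.}{ }{}
\newtheoremstyle{myremarks}{6pt}{3pt}{\normalfont}{0pt}{\itshape}{.}{ }{}
\theoremstyle{mytheorems}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{myremarks}
\newtheorem*{notation}{Notation}
\newtheorem*{definition}{Definition}

\DeclareMathOperator\type{type}
\DeclareMathOperator\Aut{Aut}
\newcommand\down{\mathord{\downarrow}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vglue1truecm
\centerline{\Large Hall Polynomials and Klein Tableaux:}
\medskip\centerline{\Large A Direct Count}
\bigskip\medskip

\centerline{\parbox{10cm}{\footnotesize
{\it Abstract.}
Schmidmeier has expressed the classical Hall polynomial as a sum, indexed by
Klein tableaux, of products of quotients of orders of automorphism groups.
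His proof rests on Klein's enumeration of subgroups and on the classification
of $p^2$-bounded subgroups. We give a short proof which assumes neither.
Each factor in the formula counts the ways to pass from $pA$ to $A$, and these
are the cosets of one automorphism group in another. The classification is
obtained by splitting off an element of maximal order and height.}}
\renewcommand{\thefootnote}{}
\footnotetext{{\it MSC 2020:} 05E10, 20K27}

\bigskip

Let $B$ be a finite abelian $p$-group of type $\beta$. The number of subgroups
$A\subset B$ of type $\alpha$ for which $B/A$ has type $\gamma$ is the value
$g_{\alpha,\gamma}^\beta(p)$ of the classical Hall polynomial. Klein
\cite{klein} sorted these subgroups according to a Littlewood-Richardson
tableau with subscripts, now called the {\it Klein tableau} of the
sequence $0\to A\to B\to B/A\to 0$.

\smallskip
A Klein tableau $\Pi$ with entries at most 2 describes an explicit short exact
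sequence $E(\Pi)$ whose first term is $p^2$-bounded. From an arbitrary Klein
tableau $\Pi$ one obtains such tableaux $\Pi|_1^\ell$ and $\Pi|_2^\ell$ by
retaining only the entry $\ell$, or only the entries $\ell-1$ and $\ell$.
The following is the main theorem of \cite{sch}. As in Section~3 of that paper,
we allow modules over any principal ideal domain $R$ with a prime element $p$
such that $q=\#R/(p)$ is finite. Abelian groups are the case $R=\mathbb Z$, $q=p$.

\begin{theorem}\label{theorem-Hall}
Let $\alpha,\beta,\gamma$ be partitions and $e=\alpha_1$. Then
$$g_{\alpha,\gamma}^\beta(q)\;=\;\sum_\Pi\;\prod_{\ell=2}^{e+1}\;
  \frac{\#\Aut E(\Pi|_1^\ell)}{\#\Aut E(\Pi|_2^\ell)},$$
with $\Pi$ running through the Klein tableaux of type $(\alpha,\beta,\gamma)$.
The summand for $\Pi$ is the number of submodules with Klein tableau $\Pi$ in
a module of type $\beta$.
\end{theorem}

The only earlier proof we know is the one in \cite{sch}. It starts from Klein's
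explicit polynomial formulas \cite[Theorem~3.7 and Corollaries~1--3]{klein}
and rewrites their factors by means of the orbit formula for $\Aut B$.
It also uses Klein's theorems that every subgroup has a Klein tableau and that
every Klein tableau occurs, and the classification of $p^2$-bounded subgroups
by Beers, Hunter and Walker \cite[Theorem~7.5]{bhw}.

\smallskip
The proof given here uses none of these results. Its only prerequisites are the
structure theorem for finite length modules over $R$ and the self-injectivity
of $R/(p^m)$. The point is that no polynomial has to be computed. Fix $U=pA$
and factor out $pU$. The choices for $A$ with a prescribed tableau then form a
single orbit under the automorphism group of the pair $(U/pU\subset B/pU)$,
and the length of this orbit is the quotient in the theorem.

\smallskip
Several ideas are taken from earlier work. Building up $A$ along the chain of
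submodules $p^\ell A$ is the classical method of \cite{klein} and
\cite[II.4]{macdonald}. The closest precursor of our induction is in
\cite{lr}, where the passage to $B/pU$ is combined with the classification to
prove that a subgroup with a given Littlewood-Richardson tableau exists.
The classification itself is treated also in \cite{hrw} and, by means of poset
representations, in \cite{ps}. We prove it with the familiar devices of the
subject, heights and splitting by self-injectivity (compare
\cite[Section~3]{ps}), and claim no priority for this step. The correspondence
in Proposition~\ref{proposition-bijection}, with its multiplicities, is due to
\cite{sch}; we verify it directly from the axioms.

\bigskip
The paper has three sections. Section~\ref{section-tableaux} contains the
definitions. In Section~\ref{section-S2} we decompose the embeddings of
$p^2$-bounded submodules and match them with tableaux. The count is carried out
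in Section~\ref{section-Hall}, which ends with an example.

\section{Klein tableaux}\label{section-tableaux}

\begin{notation}
All modules are $R$-modules of finite length which are annihilated by a power
of $p$. We write $P^m=R/(p^m)$. The module $B=\bigoplus_iP^{\beta_i}$ has
{\it type} $\beta$. The parts of $\beta$ are drawn as columns, so the $m$-th row
from the top has length $\beta'_m=\dim p^{m-1}B/p^mB$. Row lengths are additive
on direct sums and do not increase when we pass to a factor module.

A short exact sequence is regarded as an {\it embedding} $E=(A\subset B)$. Thus
$\Aut E$ is the group of those automorphisms of $B$ which map $A$ onto itself.
The embeddings with $p^2A=0$ form the category $\mathcal S_2$.
For $0\leq i\leq\ell$ put
$$E\down=(pA\subset B),\qquad
  E|_i^\ell=(p^{\ell-i}A/p^\ell A\subset B/p^\ell A).$$
\end{notation}

\subsection{Fillings and their restrictions}

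In a {\it filling} of shape $\beta$, each box of the diagram $\beta$ is either
empty or has a positive integer as its {\it entry.} For every $\ell\geq0$, the
empty boxes together with the boxes with entry at most $\ell$ are required to
form a partition. Each entry $\ell\geq2$ has a subscript $r\geq1$, which gives
the {\it symbol} $\ell_r$, and the subscripts of equal entries increase weakly
along each row. A filling is therefore determined by its {\it row content,}
that is, by the numbers of empty boxes, of entries $1$ and of symbols $\ell_r$
in each row. It has {\it type} $(\alpha,\beta,\gamma)$ if the empty boxes form
$\gamma$ and each entry $\ell$ occurs $\alpha'_\ell$ times.

\begin{definition}[\cite{klein}, {\cite[1.4]{sch}}]
A filling is a {\it Klein tableau} if the following hold for all $\ell\geq2$
and $k,r\geq1$.
\begin{itemize}
\item[(K1)] No column contains the same entry twice.
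\item[(K2)] The columns $k,k+1,\ldots$ contain at least as many entries
  $\ell-1$ as entries $\ell$.
\item[(K3)] A symbol $\ell_r$ in row $m$ satisfies $r\leq m-1$.
\item[(K4)] A symbol $\ell_r$ in row $m$ which stands directly below an entry
  $\ell-1$ satisfies $r=m-1$.
\item[(K5)] There are at most as many symbols $\ell_r$ as there are entries
  $\ell-1$ in row $r$.
\end{itemize}
\end{definition}

For a filling $\Pi$, let $\Pi\down$ be obtained by emptying the boxes with
entry 1 and lowering all other entries by one; the new entries 1 drop their
subscripts. To form the {\it restriction} $\Pi|_i^\ell$, delete the boxes with
entry larger than $\ell$ and then apply $\down$ exactly $\ell-i$ times.
Here $\ell$ may exceed the largest entry. Clearly,
\begin{equation}\label{eq-shift}
(\Pi\down)|_i^\ell=\Pi|_i^{\ell+1},\qquad (\Pi|_2^2)\down=\Pi|_1^2,
\end{equation}
and $\Pi$ is determined by $\Pi\down$ together with $\Pi|_2^2$.

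Each instance of an axiom involves at most two consecutive entries. Hence
$\Pi$ is a Klein tableau if and only if all $\Pi|_2^\ell$ are, and then so are
$\Pi\down$ and all restrictions of $\Pi$.

\subsection{The filling of an embedding}

Given $E=(A\subset B)$, we define a filling $\Pi(E)$ as in \cite{klein} and
\cite[1.5]{sch}. Put $\gamma^\ell=\type(B/p^\ell A)$ for $\ell\geq0$, and
$$\gamma^{\ell,r}=\type\frac B{p^\ell A+p(p^{\ell-2}A\cap p^rB)}
  \qquad(\ell\geq2,\ r\geq0).$$
As $r$ grows, $\gamma^{\ell,r}$ increases from $\gamma^{\ell-1}$ to
$\gamma^\ell$. In the diagram of $\type B$, leave $\gamma^0$ empty, write $1$
into the boxes of $\gamma^1\backslash\gamma^0$, and write $\ell_r$ into those of
$\gamma^{\ell,r}\backslash\gamma^{\ell,r-1}$. We will see in
(\ref{subsection-proof}) that $\Pi(E)$ is always a Klein tableau.

\begin{lemma}\label{lemma-filling}
\begin{enumerate}
\item $\Pi(E)$ has type $(\type A,\type B,\type B/A)$.
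\item The row content of $\Pi(E)$ is additive on direct sums.
\item $\Pi(E\down)=\Pi(E)\down$ and $\Pi(E|_i^\ell)=\Pi(E)|_i^\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of entries $\ell$ is the length of $p^{\ell-1}A/p^\ell A$, which
gives (1). All the factor modules above commute with direct sums, which gives
(2). Replacing $A$ by $pA$ shifts $\ell$ by one, so $\Pi(E\down)=\Pi(E)\down$.
Finally, passing to $(A/p^\ell A\subset B/p^\ell A)$ changes neither $\gamma^j$
nor $\gamma^{j,r}$ for $j\leq\ell$, because
$$p^{j-2}A\cap(p^rB+p^\ell A)=(p^{j-2}A\cap p^rB)+p^\ell A
  \qquad(2\leq j\leq \ell).$$
So this passage just deletes the boxes with entry larger than $\ell$.
Applying $\down$ to the result $\ell-i$ times completes the proof of (3).
\end{proof}

\section{The Category $\mathcal S_2$}\label{section-S2}

\subsection{Splitting off pickets and bipickets}

The {\it pickets} and {\it bipickets} are the embeddings
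\begin{align*}
P_j^m&=(p^{m-j}P^m\subset P^m) && (m\geq 1,\ 0\leq j\leq\min\{2,m\}),\\
T_2^{m,r}&=\big(R(p^{m-2}x+p^{r-1}y)\subset Rx\oplus Ry\big) && (1\leq r\leq m-2),
\end{align*}
where $Rx\cong P^m$ and $Ry\cong P^r$. We also write $T_2^{m,m-1}$ for $P_2^m$.

\begin{proposition}\label{proposition-decomposition}
Every embedding in $\mathcal S_2$ is a direct sum of pickets and bipickets.
\end{proposition}

Recall that $b\in B$ has {\it height} $h$ if $b\in p^hB\setminus p^{h+1}B$, and
{\it order} $p^j$ if $Rb\cong P^j$. We need a standard splitting criterion.

\begin{lemma}\label{lemma-split}
Let $N\subset B$ be a submodule, and let $x\in B$ satisfy $p^mx=0$ and
$p^{m-1}x\notin N+p^mB$. Then $Rx\cong P^m$, and $B=Rx\oplus B'$ for some
$B'\supset N$.
\end{lemma}

\begin{proof}
By assumption, $Rx\cong P^m$ embeds in the $R/(p^m)$-module $B/(N+p^mB)$.
This embedding has a retraction since $R/(p^m)$ is self-injective. Take for
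$B'$ the kernel of $B\to B/(N+p^mB)\to Rx$.
\end{proof}

\begin{proof}[Proof of the Proposition]
Let $E=(A\subset B)\in\mathcal S_2$. If $A=0$, then $E$ is a sum of pickets
$P_0^m$. Otherwise it suffices, by induction on the length of $B$, to split off
one summand. Let $p^j$ be the largest order of an element in $A$, so $j=1$ or
$2$. {\it Among the elements of $A$ of order $p^j$, choose $a$ of maximal
height.} Let $r-1$ and $m-1$ be the heights of $a$ and $p^{j-1}a$, and write
$$a=p^{r-1}b,\qquad p^{j-1}a=p^{m-1}x.$$
We have $m\geq r+j-1$; in case of equality we choose $x=b$.

Lemma~\ref{lemma-split} with $N=0$ gives $B=Rx\oplus B'$ with $Rx\cong P^m$.
The projection $\pi$ onto $Rx$ maps $A$ into $Rp^{m-j}x$, since $p^jA=0$.
As $\pi(a)$ has order $p^j$, it maps $Ra$ isomorphically onto $Rp^{m-j}x$. Hence
$$A=Ra\oplus A'\qquad\text{where}\quad A'=A\cap B'.$$
If $m=r+j-1$, then $a\in Rx$, and $(Ra\subset Rx)\cong P_j^m$ splits off.

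Otherwise $j=2$ and $r\leq m-2$. Let $y$ be the component of $b$ in $B'$; then
$p^ry=0$ because $p^rb=pa\in Rx$. After changing the generator of $Rx$ we have
$$a=p^{m-2}x+p^{r-1}y.$$
Suppose that $p^{r-1}y=a'+p^rz$ with $a'\in A'$ and $z\in B'$. Then
$a-a'=p^{m-2}x+p^rz$ is an element of $A$ of order $p^2$ and height at least
$r$, contrary to the choice of $a$. So $p^{r-1}y\notin A'+p^rB'$, and
Lemma~\ref{lemma-split} gives $B'=Ry\oplus B''$ with $Ry\cong P^r$ and
$A'\subset B''$. Thus $E\cong T_2^{m,r}\oplus(A'\subset B'')$.
\end{proof}

\subsection{Tableaux with entries 1 and 2}\label{subsection-small}

The fillings of the summands are as follows. For $P_j^m$ there is one column,
of length $m$, whose last $j$ boxes have the entries $1,\ldots,j$. For a
bipicket $T_2^{m,r}$ there are two columns, of lengths $m$ and $r$, which end in
$2$ and in $1$, respectively, and are otherwise empty. Indeed, $B/pA$ has type
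$(m-1,r)$ with basis $x$ and $y'=y+p^{m-r-1}x$, and $A$ is generated by
$p^{r-1}y'$.

For all $1\leq r\leq m-1$, the entry 2 of $T_2^{m,r}$ has subscript $r$. Namely,
$A$ is generated by an element of height $r-1$, so $p(A\cap p^sB)$ is $pA$ for
$s<r$ and is zero for $s\geq r$.

\smallskip
Let $\Pi$ be any filling with entries at most 2 which satisfies (K3). We define
an integer $\mu_F=\mu_F(\Pi)$ for each picket or bipicket $F$:
$$\begin{array}{c|l}
F & \mu_F(\Pi)\\[.5ex]\hline
T_2^{m,r\strut} & \#\{\text{symbols $2_r$ in row $m$}\}\qquad(1\leq r\leq m-1)\\[.5ex]
P_1^m & \#\{\text{entries $1$ in row $m$}\}-\#\{\text{symbols $2_m$}\}\\[.5ex]
P_0^m & \#\{\text{empty boxes in row $m$}\}\\
      & \qquad{}-\#\{\text{boxes in row $m+1$ other than $2_m$}\}
\end{array}$$

\begin{proposition}\label{proposition-bijection}
The assignments
$$E\longmapsto\Pi(E)\qquad\text{and}\qquad
  \Pi\longmapsto E(\Pi)=\bigoplus_F F^{\oplus\mu_F(\Pi)}$$
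are mutually inverse bijections between the isomorphism classes in
$\mathcal S_2$ and the Klein tableaux with entries at most $2$.
\end{proposition}

The proof uses a reformulation of the axioms.

\begin{lemma}\label{lemma-nonnegative}
A filling with entries at most $2$ which satisfies {\rm(K3)} is a Klein tableau
if and only if $\mu_F\geq0$ for all $F$.
\end{lemma}

\begin{proof}
The inequalities $\mu_{P_1^m}\geq0$ are (K5). By (K3), the symbols $2_m$ come
last in row $m+1$. So the inequalities $\mu_{P_0^m}\geq0$ say:
\begin{itemize}
\item[$(*)$] For each $m\geq 1$, every box in row $m+1$ other than a $2_m$
stands directly below an empty box.
\end{itemize}
Since (K1) and (K4) imply $(*)$, the condition is necessary.

Conversely, assume (K5) and $(*)$. Then (K4) holds. Moreover, the length of row
$m+1$ is at most the number of empty boxes and entries 1 in row $m$. So no box
stands below a 2, and by $(*)$ no 1 stands below a 1. This is (K1).
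For (K2) it suffices to assign to each symbol $2_r$ its own entry 1 in row $r$,
in the same column or further to the right. If the symbol stands directly below
a 1, take this 1; it is in row $r$ by (K4). Any other symbol $2_r$ stands below
an empty box, so by (K3) its column is empty in row $r$. Then all entries 1 in
row $r$ lie to its right, and by (K5) enough of them are left.
\end{proof}

\begin{proof}[Proof of the Proposition]
The family $\mu=(\mu_F)$ depends linearly on the row content, and it determines
the filling. Indeed, the first two lines of the table recover the symbols $2_r$
and the entries $1$ in each row, and the third then recovers the empty boxes by
descending induction on $m$.

From the fillings of pickets and bipickets listed above we read off that
$\mu_F(\Pi(F'))$ is $1$ for $F=F'$ and is $0$ otherwise. Now let
$E\in\mathcal S_2$ be decomposed as in
Proposition~\ref{proposition-decomposition}. By Lemma~\ref{lemma-filling}(2),
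$\Pi(E)$ satisfies (K3), and $\mu_F(\Pi(E))$ is the multiplicity of $F$ in the
decomposition. Hence $\Pi(E)$ is a Klein tableau by
Lemma~\ref{lemma-nonnegative}, and $E\cong E(\Pi(E))$.

Conversely, if $\Pi$ is a Klein tableau with entries at most 2, then $E(\Pi)$
is defined by Lemma~\ref{lemma-nonnegative}. The fillings $\Pi(E(\Pi))$ and
$\Pi$ have the same family $\mu$, so they are equal.
\end{proof}

\section{Hall Polynomials}\label{section-Hall}

\subsection{From $pA$ to $A$}

All the counting takes place in the next lemma.

\begin{lemma}\label{lemma-count}
Let $U\subset B$ be a submodule, and let $F\in\mathcal S_2$ satisfy
$F\down\cong(U/pU\subset B/pU)$. Then the number of submodules $A\subset B$ with
$$pA=U\qquad\text{and}\qquad (A/p^2A\subset B/p^2A)\cong F$$
is $\#\Aut(F\down)\big/\#\Aut F$.
\end{lemma}

\begin{proof}
Write $\bar B=B/pU$ and $\bar U=U/pU$. If $pA=U$, then $A$ contains $pU=p^2A$,
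and $W=A/pU$ satisfies $pW=\bar U$. Conversely, if $W\subset\bar B$ satisfies
$pW=\bar U$, then its preimage $A$ satisfies $pA+pU=U$, so $pA=U$ by Nakayama's
lemma. Hence we have to count the submodules $W\subset\bar B$ with $pW=\bar U$
and $(W\subset\bar B)\cong F$.

Let $F=(A_0\subset B_0)$. The submodules in question are precisely the images
$f(A_0)$ under the isomorphisms $f:B_0\to\bar B$ with $f(pA_0)=\bar U$. By
assumption such isomorphisms exist, so there are $\#\Aut(F\down)$ of them.
Two of them, $f$ and $f'$, give the same image if and only if $f^{-1}f'$ lies
in the subgroup $\Aut F$ of $\Aut(F\down)$.
\end{proof}

\subsection{The sum-product formula}\label{subsection-proof}

\begin{proof}[Proof of Theorem~\ref{theorem-Hall}]
For any embedding $E$, each $\Pi(E)|_2^\ell=\Pi(E|_2^\ell)$ is a Klein tableau
by Proposition~\ref{proposition-bijection}, and hence so is $\Pi(E)$.
Fix a module $B$ of type $\beta$. For a Klein tableau $\Pi$ of shape $\beta$,
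let $g(\Pi)$ be the number of submodules $A\subset B$ with
$\Pi(A\subset B)=\Pi$. By Lemma~\ref{lemma-filling}(1),
$g_{\alpha,\gamma}^\beta(q)$ is the sum of the $g(\Pi)$ over all Klein tableaux
of type $(\alpha,\beta,\gamma)$. It remains to show that
\begin{equation}\label{eq-product}
g(\Pi)=\prod_{\ell=2}^{e+1}\frac{\#\Aut E(\Pi|_1^\ell)}{\#\Aut E(\Pi|_2^\ell)},
\end{equation}
where $e$ is the largest entry in $\Pi$. If there are no entries, then $e=0$,
only $A=0$ is counted, and both sides are 1.

Let $e\geq1$ and $F=E(\Pi|_2^2)$. A filling $\Pi$ is determined by $\Pi\down$ and
$\Pi|_2^2$. So by Lemma~\ref{lemma-filling}(3) and
Proposition~\ref{proposition-bijection}, a submodule $A$ has tableau $\Pi$ if
and only if
$$U=pA\ \text{ has tableau }\Pi\down\qquad\text{and}\qquad
  (A/p^2A\subset B/p^2A)\cong F.$$
Let $U$ be any of the $g(\Pi\down)$ submodules with tableau $\Pi\down$. By
Lemma~\ref{lemma-filling}(3) and \eqref{eq-shift}, both $(U/pU\subset B/pU)$ and
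$F\down$ have tableau $\Pi|_1^2$, so both are isomorphic to $E(\Pi|_1^2)$.
Thus Lemma~\ref{lemma-count} applies to each such $U$ and yields
$$g(\Pi)=g(\Pi\down)\cdot\frac{\#\Aut E(\Pi|_1^2)}{\#\Aut E(\Pi|_2^2)}.$$
The Klein tableau $\Pi\down$ has shape $\beta$ and largest entry $e-1$.
By induction and \eqref{eq-shift}, $g(\Pi\down)$ is the product of the factors
in \eqref{eq-product} with $3\leq\ell\leq e+1$. This proves \eqref{eq-product}.
\end{proof}

\subsection{Remarks}

\begin{enumerate}
\item Since the product in \eqref{eq-product} is positive, every Klein tableau
is the tableau of an embedding. Thus Klein's realization theorem
\cite[Theorem~2.4]{klein}, for finite residue fields, is a consequence of the
count.
\item If $E$ has tableau $\Pi$, then $E|_i^\ell\cong E(\Pi|_i^\ell)$ for $i=1,2$.
This gives the second form of the summand in \cite{sch},
$$g(\Pi)=\prod_{\ell=2}^{e+1}\frac{\#\Aut E|_1^\ell}{\#\Aut E|_2^\ell}.$$
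It also shows that the number of symbols $\ell_r$ in row $m$ is the multiplicity
of $T_2^{m,r}$ in $E|_2^\ell$. The further interpretation of this number in
terms of Auslander-Reiten sequences \cite[Section~4]{sch} is not treated here.
\end{enumerate}

\subsection{Example}

For $\alpha=\gamma=(3)$ and $\beta=(4,2)$ there is one Klein tableau. It is shown
below, with the embeddings given by its restrictions.
$$\Pi:\quad
\begin{array}{|c|c|}\hline
 & 1\\ \hline
 & 2_1\\ \hline
 & \multicolumn{1}{c}{}\\ \cline{1-1}
3_2 & \multicolumn{1}{c}{}\\ \cline{1-1}
\end{array}
\qquad\qquad
\begin{array}{c|c|c|c}
\ell & E(\Pi|_1^\ell) & E(\Pi|_2^\ell) & \text{factor}\\[.3ex] \hline
2 & P_0^{3\strut}\oplus P_1^2 & P_0^3\oplus P_2^2 & q\\[.3ex]
3 & P_1^4\oplus P_0^2 & T_2^{4,2} & q-1\\[.3ex]
4 & P_0^4\oplus P_0^2 & P_1^4\oplus P_0^2 & 1
\end{array}$$
To find the factors, let $Rx\cong P^m$ with $m=3$ or $4$, and $Ry\cong P^2$.
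The automorphisms of $Rx\oplus Ry$ are given by $x\mapsto sx+ty$ and
$y\mapsto p^{m-2}ux+vy$, where $s\in R/(p^m)$ and $t,u,v\in R/(p^2)$, and where
$s,v$ are units. For $m=3$, such a map preserves $Rpy$ if and only if $p\mid u$,
and $Ry$ if and only if $u=0$. For $m=4$, it always preserves $Rp^3x$, and it
preserves $R(p^2x+py)$ if and only if $s\equiv v\pmod p$. Hence
$g_{3,3}^{42}(q)=q(q-1)$.

This agrees with a count by hand. The cyclic submodules of length 3 in
$P^4\oplus P^2$ are the $R(px+ty)$ with $t\in R/(p^2)$, and the factor module is
cyclic exactly when $t$ is a unit.

\end{document}
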